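\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\mb}{\textsc{Max Bisection}}
\newcommand{\mc}{\textsc{Max Cut}}

\title{Boosting One Side:\\ A $0.8776$-Approximation for Max Bisection\\
Without Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austrin, Benabbas and Georgiou showed that \mb{} can be approximated within
$0.8776$. Their proof ends in a computer verification of about $140$ million
cases. We prove the same theorem with a simpler rounding and an analysis that
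can be checked by hand. Calculus reduces the ratio to the minimization of $21$
convex functions of one variable, and each minimum is certified by one row of
a table.
\end{abstract}

\section{Introduction}

An instance of \mb{} is a graph with an even number $n$ of vertices and
nonnegative edge weights. The task is to split the vertices into two halves of
equal size so that the weight of the edges between them is as large as
possible. A randomized algorithm is an $\alpha$-approximation if the expected
weight of its bisection is at least $\alpha$ times the optimum.

Without the size constraint this is \mc{}, for which Goemans and Williamson
\cite{GW} obtained the ratio $\alpha_{GW}=0.87856\ldots$. No better ratio is
possible for either problem under the Unique Games Conjecture \cite{KKMO,MOO},
and a recent preprint \cite{OAI} gives the corresponding NP-hardness.

For \mb{}, a sequence of papers \cite{FJ,Ye,HZ,FL} raised the ratio from
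$0.651$ to $0.7028$. Raghavendra and Tan \cite{RT} reached $0.85$ using the
Lasserre hierarchy, and Austrin, Benabbas and Georgiou \cite{ABG} reached
$0.8776$. Brakensiek, Huang, Potechin and Zwick \cite{BHPZ} have since shown
that rounding a solution known only to be uncorrelated, as these two algorithms
do, cannot give $0.87853$. We know of no earlier proof of the ratio $0.8776$
that avoids a large computer search.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{ABG}.

\begin{theorem}\label{thm:main}
\mb{} has a randomized polynomial-time $0.8776$-approximation algorithm.
\end{theorem}

The proof uses no result of \cite{ABG} or \cite{RT}. It does contain numerical
work, namely Table~\ref{tab} and some constants displayed in the text. Each
such number is the value of an explicit function at an explicit point, and
six-digit arithmetic suffices to check it.

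\subsection{Techniques and Comparison to Previous Work}

The outline of the algorithm is that of \cite{RT,ABG}. Conditioning a Lasserre
solution makes most pairs of vertices nearly uncorrelated. Each vertex is then
rounded by comparing a Gaussian with a threshold, as in \cite{LLZ}. The cut is
nearly balanced as long as the biases of the rounded variables sum to zero. We
also keep a central idea of \cite{ABG}: start from biases $c\mu_i$ proportional
to the SDP biases $\mu_i$, and \emph{boost} some of them.

The first change is in how boosts are assigned. In \cite{ABG} they are handed
out to greedily chosen pairs of vertices, so a bias may end up anywhere in an
interval. We boost all vertices of one sign, and a random subset of those of
the other sign. Each vertex then has only two possible biases.

The second change is the boost itself. We take $c=\sqrt{2/\pi}$ and give a
boosted vertex the threshold $\artanh\mu_i$, up to a small correction. With
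these choices, comparisons of power series show that a counterexample to the
ratio could be moved to one face of the polytope of configurations. On that
face the slack is convex in one direction, in the range that matters, and has
bounded second derivative in another. So it is enough to minimize it along $21$
lines. That the worst configurations tend to lie on the boundary was observed
numerically in \cite{ABG}, and Brakensiek, Huang and Zwick \cite{BHZ} proved
statements of this kind for \textsc{Max 2-Sat} and related problems.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives the
algorithm and reduces Theorem~\ref{thm:main} to an inequality for one edge.
Section~\ref{sec:locate} reduces that inequality to one face, and
Section~\ref{sec:face} proves it there. Three elementary lemmas are proved in
Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

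Throughout,
\[
c=\sqrt{2/\pi},\qquad \alpha=0.87761,\qquad \beta=1-\alpha=0.12239 .
\]
We scale the edge weights $w_{ij}$ to sum to $1$. A random bisection shows that
the optimum satisfies $\Opt\ge1/2$. As is customary we describe the algorithm
in exact arithmetic. The ratio we obtain is strictly larger than $0.8776$,
which leaves room for rounding errors.

\subsection{The Lasserre Relaxation}

A \emph{level-$d$ solution} \cite{Las} is a linear functional $\pE$ on
polynomials of degree at most $2d$ in $x_1,\dots,x_n$, taken modulo $x_i^2=1$,
such that
\[
\pE 1=1,\qquad \pE p^2\ge0\quad(\deg p\le d),\qquad
\pE\Big[p\sum_i x_i\Big]=0\quad(\deg p<2d).
\]
Its value is $\sum w_{ij}(1-\pE x_ix_j)/2$. A solution of maximum value, which
is at least $\Opt$, can be found in time $n^{O(d)}$.

Write $\mu_i=\pE x_i$ and $s_i=\sqrt{1-\mu_i^2}$. If $d\ge2$ then
$\pE(1\pm x_i)(1\pm x_j)\ge0$, since these polynomials are squares up to a
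positive factor. Hence $(\mu_i,\mu_j,\pE x_ix_j)$ is a \emph{configuration},
meaning a triple $(\mu_1,\mu_2,\rho)$ with
\[
-1+|\mu_1+\mu_2|\le\rho\le1-|\mu_1-\mu_2| .
\]
Its \emph{correlation} $\trho$ is defined by $\rho=\mu_1\mu_2+s_1s_2\trho$,
with $\trho=0$ if $s_1s_2=0$.

\subsection{Normal Distributions}

Let
\[
g(t)=e^{-t^2/2},\qquad N(t)=c\int_0^t g,\qquad
M(t)=\frac{N(t)}{c\,g(t)}=\sum_{m\ge0}\frac{t^{2m+1}}{(2m+1)!!}.
\]
For a standard Gaussian $X$, the sign of $t+X$ has mean $N(t)$. We call $t$ the
\emph{threshold} of the \emph{bias} $r=N(t)$. For standard Gaussians $X_1,X_2$
with correlation $\tau$, and biases $r_i=N(t_i)$, put
\[
\Psi(r_1,r_2,\tau)=\E[\sgn(t_1+X_1)\sgn(t_2+X_2)],\qquad C=\Psi-r_1r_2 .
\]
Thus $C=0$ at $\tau=0$, and $\Psi=1-|r_1-r_2|$ at $\tau=1$. We always write
\[
\tau=\cos\theta,\quad s=\sin\theta,\quad g_i=g(t_i),\quad
y=\frac{t_1-\tau t_2}{s},\quad z=\frac{\tau t_1-t_2}{s}.
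\]
Conditioning on one of the Gaussians gives the first two of the following
standard formulas. The third is Plackett's identity \cite{Pla}.
\begin{equation}\label{eq:deriv}
\frac{\partial\Psi}{\partial r_1}=-N(z),\qquad
\frac{\partial\Psi}{\partial r_2}=N(y),\qquad
\frac{\partial\Psi}{\partial\tau}=K:=
\frac{c^2}{s}\exp\Big(-\frac{t_1^2+t_2^2-2\tau t_1t_2}{2s^2}\Big).
\end{equation}
Note that $K=c^2g_1g(z)/s=c^2g_2g(y)/s$ and that
$\partial_\tau\ln K=(\tau-yz)/s^2$.

\begin{lemma}\label{lem:cov}
We have $|C|\le\frac2\pi\arcsin|\tau|\cdot\sqrt{(1-r_1^2)(1-r_2^2)}$. Also
$g(t)^2\le1-N(t)^2$ for all $t$.
\end{lemma}

\section{The Bisection Algorithm}\label{sec:alg}

The algorithm starts from a solution with small average correlation.

\begin{lemma}\label{lem:sdp}
For fixed $\epsilon\in(0,1)$ one can sample, in polynomial time, numbers
$\mu_i$ with $\sum\mu_i=0$ and a positive semidefinite matrix $(\trho_{ij})$
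with unit diagonal, such that for $i\ne j$ the entry $\trho_{ij}$ is the
correlation of a configuration $(\mu_i,\mu_j,\rho_{ij})$, and
\[
\E\sum w_{ij}\frac{1-\rho_{ij}}2\ge\Opt-\frac\epsilon2,\qquad
\E\sum_{i\ne j}|\trho_{ij}|\le\epsilon^2n^2 .
\]
\end{lemma}

A vertex with SDP bias $\mu$ will receive either the \emph{plain} bias $c\mu$
or the \emph{boosted} bias $h(\mu)$. The function $h$ is odd, and for
$a=\tanh A\in[0,1]$ it is given by
\[
h(a)=\begin{cases}N(A+\eta(A))&A\le2.18,\\ a&A>2.18,\end{cases}
\qquad
\eta(A)=\begin{cases}0&A\le0.65,\\ 0.07(A-0.65)&0.65\le A\le0.85,\\
0.014&A\ge0.85.\end{cases}
\]
Lemma~\ref{lem:boost} below shows that $ca<h(a)\le a$ for $a>0$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm.} Let $\epsilon=10^{-6}$. If $n<\epsilon^{-2}$, use brute
force. Otherwise:
\begin{enumerate}
\item Sample $(\mu_i)$ and $(\trho_{ij})$ using Lemma~\ref{lem:sdp}.
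\item Let $S_\pm=\sum_{i:\,\pm\mu_i>0}|h(\mu_i)-c\mu_i|$. Independently for
each $i$ with $\pm\mu_i>0$, set $r_i=h(\mu_i)$ with probability
$\min(1,S_\mp/S_\pm)$. For all other $i$ set $r_i=c\mu_i$.
\item Sample a centered Gaussian vector $X$ with covariance $(\trho_{ij})$, and
set $x_i=\sgn(N^{-1}(r_i)+X_i)$.
\item Move $\frac12|\sum x_i|$ uniformly random vertices from the larger side
to the smaller side.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Overview of Analysis}

Step 2 ensures that $\sum\E r_i=0$. It also boosts every vertex of one of the
two signs, so among two vertices of opposite signs at least one is boosted.
Nothing else about this step is needed.

\begin{proposition}\label{prop:edge}
Let $(\mu_1,\mu_2,\rho)$ be a configuration with correlation $\trho$, and let
$r_i\in\{c\mu_i,h(\mu_i)\}$. If $\mu_1\mu_2<0$, assume that $r_i=h(\mu_i)$ for
at least one $i$. Then
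\[
1-\Psi(r_1,r_2,\trho)\ge\alpha(1-\rho).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:edge} and Lemma~\ref{lem:sdp}, the cut $x$ has
expected weight at least $\alpha(\Opt-\epsilon/2)$.

Fix the outcome of step 1. The $r_i$ are independent, so Lemma~\ref{lem:cov}
gives $\E x_ix_j\le\E r_i\,\E r_j+|\trho_{ij}|$ for $i\ne j$. Since
$\sum\E r_i=0$, it follows that
$\E(\sum x_i)^2\le n+\sum_{i\ne j}|\trho_{ij}|$. Averaging over step 1, we get
$\E|\sum x_i|\le\sqrt2\,\epsilon n$.

A cut edge has one endpoint on the larger side, and step 4 moves that endpoint
with probability at most $|\sum x_i|/n$. So the final bisection has expected
weight at least
$\alpha\Opt-2\epsilon\ge(\alpha-4\epsilon)\Opt>0.8776\,\Opt$.
\end{proof}

\subsection{Finding the Uncorrelated Solution}

This is the conditioning argument of \cite{BRS,RT}, with the treatment of
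nearly integral vertices from \cite{ABG}.

\begin{proof}[Proof of Lemma~\ref{lem:sdp}]
Let $m=\lceil\epsilon^{-8}\rceil$ and take an optimal level-$(m+1)$ solution.
In a \emph{conditioning step} we pick a uniform vertex $i$, pick
$\sigma=\pm1$ with probability $(1+\sigma\mu_i)/2$, and replace $\pE$ by
$p\mapsto\pE[(1+\sigma x_i)p]/(1+\sigma\mu_i)$. Because
$1+\sigma x_i=(1+\sigma x_i)^2/2$, the result is a solution one level lower.
Its expected value is unchanged.

Let $\Sigma_{ij}=\pE x_ix_j-\mu_i\mu_j$, a positive semidefinite matrix.
Conditioning on $i$ changes $\mu_j$ by $\Sigma_{ij}(\sigma-\mu_i)/s_i^2$, and so
raises $\mu_j^2$ in expectation by $\Sigma_{ij}^2/s_i^2\ge\Sigma_{ij}^2$. (If
$s_i=0$, then $\Sigma_{ij}=0$ and nothing changes.) The average of the
$\mu_j^2$ stays in $[0,1]$. Hence, after a number of steps chosen uniformly
from $\{0,\dots,m-1\}$, the expected average of $\Sigma_{ij}^2$ is at most
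$1/m$, and that of $|\Sigma_{ij}|$ is at most $\epsilon^4$.

For $i\ne j$, put $\trho_{ij}=\Sigma_{ij}/(s_is_j)$ if $s_i,s_j\ge\epsilon$,
and $\trho_{ij}=0$ otherwise. Then $|\trho_{ij}|\le|\Sigma_{ij}|/\epsilon^2$,
and the matrix is positive semidefinite. In the second case
$\rho_{ij}=\mu_i\mu_j$, which gives a configuration and is within $\epsilon$ of
$\pE x_ix_j$.
\end{proof}

\section{Locating the Worst Configuration}\label{sec:locate}

We turn to Proposition~\ref{prop:edge}. By continuity we may assume
$|\mu_i|<1$. It is convenient to negate the second vertex. So we replace $r_2$
by $-r_2$ and put
\[
a=\mu_1=\tanh A,\qquad b=-\mu_2=\tanh B,\qquad \tau=-\trho .
\]
Now $r_1\in\{ca,h(a)\}$ and $r_2\in\{cb,h(b)\}$, and at least one vertex is
boosted if $ab>0$. The claim becomes
\[
W:=\beta+\Psi(r_1,r_2,\tau)-\alpha(ab+s_1s_2\tau)\ \ge\ 0
\qquad\text{for }-e^{-|A+B|}\le\tau\le e^{-|A-B|}.
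\]
The two ends of this range correspond to $ab+s_1s_2\tau=-1+|a+b|$ and
$1-|a-b|$. The slack $W$ is unchanged if we swap the vertices or negate both.

We need the following facts about the two kinds of bias.

\begin{lemma}\label{lem:plain}
Let $b=\tanh B\in[0,1)$, let $t$ be the threshold of $cb$, and let
$\kappa=\sqrt{1-b^2}/g(t)$.
\begin{enumerate}
\item $t\le1.276\,b$ and $\sinh B=M(t)/\kappa$.
\item $\kappa\le1$, and $(1-\kappa)/t^4$ increases with $t$.
\item The derivative $k=dt/dB$ satisfies $0\le k\le1$ and $kt\le b$.
\item $\frac2\pi\,g(t)\arcsin e^{-B}\le1-0.988\,b$.
\end{enumerate}
At $t=1$ we have $b=0.8556\ldots$, $\kappa=0.8533\ldots$,
$\sinh B=1.6530\ldots$ and $e^B=3.585\ldots$.
\end{lemma}

\begin{lemma}\label{lem:boost}
Let $a=\tanh A\in(0,1)$, let $t$ be the threshold of $h(a)$, and let
$D=\alpha a-c\,h(a)$.
\begin{enumerate}
\item $ca<h(a)\le a$ and $g(t)\le\sqrt{1-a^2}$.
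\item If $A\le2.18$, then $A\le t\le1.0165A$ and $g(t)\cosh A\ge e^{-A^4/9}$.
\item $D\le\beta-0.012(1-a)$.
\item $D\le0.1112$ for $A\in[1.25,2.18]$, and $D\le0.094$ for
$A\in[1.65,2.18]$.
\end{enumerate}
\end{lemma}

\subsection{Configurations That Can Be Bounded Directly}

\begin{lemma}\label{lem:neg}
If $\tau\le0$ then $W\ge0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $ab>0$.} We may assume that $a,b>0$ and $r_1=h(a)$. By
\eqref{eq:deriv}, $|C|\le\frac2\pi g_1g_2\arcsin|\tau|$. Therefore
\[
W\ge\beta-bD+\alpha s_1s_2|\tau|-\tfrac2\pi g_1g_2\arcsin|\tau| .
\]
The right side is concave in $|\tau|$ and nonnegative at $0$. At
$|\tau|=e^{-A-B}$ we have $s_1s_2|\tau|=(1-a)(1-b)$ and
$g_1\arcsin|\tau|\le s_1e^{-A}\arcsin e^{-B}=(1-a)\arcsin e^{-B}$. Boosting the
second vertex only lowers $g_2$. So by Lemmas~\ref{lem:plain}(4) and
\ref{lem:boost}(3) the right side is at least
\[
\beta(1-b)+(1-a)\big(0.012b+\alpha(1-b)-1+0.988b\big)=\beta a(1-b)\ge0 .
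\]

\emph{Case 2: $ab\le0$.} Here we use the original variables, with
$\mu_1\ge\mu_2\ge0$, $\trho\ge0$ and $0\le r_i\le\mu_i$. Let
$\omega=\frac2\pi\arcsin\trho$. By Lemma~\ref{lem:cov} it suffices to show
\[
U:=r_1r_2+\omega\sqrt{(1-r_1^2)(1-r_2^2)}\le\beta+\alpha\rho .
\]
This is clear at $\trho=0$, and $U$ is convex in $\trho$. So we may take
$\trho$ maximal. With $\delta=\mu_1-\mu_2$, the right side is then
$1-\alpha\delta$, and
\[
1-\trho^2=\frac{2\delta}{(1+\mu_1)(1-\mu_2)}\ge\frac{2\delta}{1+\delta}.
\]
By Cauchy--Schwarz, $U^2\le\mu_2^2+\omega^2(1-\mu_2^2)$. If $\delta\le1/3$, we
use $\omega\le\trho$ to get
\[
U^2\le1-\frac{2\delta(1+\mu_2)}{1+\mu_1}\le\frac{1-\delta}{1+\delta}
\le(1-\alpha\delta)^2,
\]
where the last step is $(1+\delta)(\alpha-\alpha^2\delta/2)\le1$. If
$\delta\ge1/3$, then $\trho^2\le1/2$, so $\omega^2\le\trho^2/2$ and
\[
U^2\le\frac{1+\mu_2^2}2-\frac{\delta(1+\mu_2)}{1+\mu_2+\delta}.
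\]
This bound is convex in $\mu_2\in[0,1-\delta]$. Its values at the endpoints are
$\frac{1-\delta}{2(1+\delta)}\le\frac38(1-\delta)$ and $(1-\delta)^2$. Both are
at most $(1-\alpha\delta)^2$, because
$(1-\alpha\delta)^2\ge4\alpha\beta(1-\delta)$ and $4\alpha\beta>\frac38$.
\end{proof}

From now on $\tau\ge0$, and \eqref{eq:deriv} tells us which biases are worst.
If $a\ge0\ge b$, then $y,z\ge0$, so boosting either vertex lowers $\Psi$. If
$a\ge b>0$ and both vertices are boosted, then making the second one plain
lowers $\Psi$, since $y\ge0$ all along. By symmetry we may therefore assume
\begin{equation}\label{eq:std}
a\ge0,\qquad r_1=h(a),\qquad
r_2=\begin{cases}cb&b\ge0,\\ h(b)&b\le0.\end{cases}
\end{equation}
This makes $W$ a function of $(a,b,\tau)$, with $W(a,b,\tau)=W(-b,-a,\tau)$ for
$b\le0$.

\begin{lemma}\label{lem:large}
We have $W\ge0$ if $A>2.18$, and also if $A\ge0.45$ and $B\le-0.45$.
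\end{lemma}

\begin{proof}
Suppose $A>2.18$ and $b\ge0$. Since $C\ge0$,
\[
W\ge\beta+cab-\alpha(1-|a-b|)\ge\beta-\alpha+ca^2>0 .
\]
For $b\le0$ we use
\begin{equation}\label{eq:same}
W\ge\beta(1-a|b|)+C-\alpha s_1s_2\tau,\qquad
s_1s_2\tau\le(1-a)(1-|b|)=\frac{2(1-a|b|)}{e^{2A}+e^{2|B|}} .
\end{equation}
This gives $W\ge0$ if $A$ or $|B|$ exceeds $2.18$. Otherwise let
$\Delta=A+|B|$, so that $\tau\le e^{-\Delta}$. At any correlation
$v\in[0,\tau]$, formula \eqref{eq:deriv} gives
$K\ge c^2g_1g_2\exp\big(-\frac{v(t_1+|t_2|)^2}{4(1-\tau)}\big)$. We integrate,
and use Jensen's inequality, Lemma~\ref{lem:boost}(2) and the bound
$\Delta^2/(e^\Delta-1)<0.648$:
\[
C\ge c^2g_1g_2\tau\exp\Big(-\frac{(1.0165\Delta)^2}{8(e^\Delta-1)}\Big)
\ge0.585\Big(1-\frac{A^4+B^4}9\Big)s_1s_2\tau .
\]
By \eqref{eq:same} it remains to check that
$\beta e^{2u}-0.13u^4\ge\alpha-0.585$ for $u=A$ and $u=|B|$. The left side is
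increasing in $u$, and exceeds $0.295$ at $u=0.45$.
\end{proof}

\subsection{Moving to One Face}

The next inequality is the reason for using the threshold $\artanh\mu$.

\begin{lemma}\label{lem:sinh}
Let $t\in(0,1]$ and $\kappa$ be as in Lemma~\ref{lem:plain}. For $y\ge0$ and
$\tau\in[1/3,1]$,
\[
s\kappa M(y)+\tau M(t)/\kappa>\sinh(sy+\tau t).
\]
\end{lemma}

\begin{proof}
Regard $s,\tau\ge0$ as independent variables. The difference of the two sides
is concave in $(s,\tau)$ and vanishes at the origin. Put
$V(\lambda,u)=\frac{\sqrt{2\lambda}}{1+u}(1,u)$. The arc $\tau\ge1/3$ of the
unit circle lies in the quadrilateral with vertices
\[
(0,0),\qquad(0,\sqrt2),\qquad V(1,0.72),\qquad V(5/6,0.35).
\]
Indeed, the two outer sides have distance $1$ and $1.002\ldots$ from the
origin, and $0.35<1/\sqrt8$. So it suffices to check the three nonzero
vertices.

If $s+\tau=\sqrt{2\lambda}$, convexity gives
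$\sinh(sy+\tau t)\le sS(y)+\tau S(t)$, where
\[
S(x)=\frac{\sinh(\sqrt{2\lambda}\,x)}{\sqrt{2\lambda}}
=\sum_{m\ge0}\frac{\lambda^m}{m!}\cdot\frac{x^{2m+1}}{(2m+1)!!}.
\]
For $\lambda\le1$ the series $M-S$ has nonnegative coefficients and is not
zero. This settles $(0,\sqrt2)$. At the other two vertices we must show that
\[
G:=\kappa M(y)-S(y)+u\big(M(t)/\kappa-S(t)\big)>0 .
\]
Write $1-\kappa=0.147q^4$. Lemma~\ref{lem:plain} gives $0<q\le t$, and
replacing $t$ by $q$, with $\kappa$ fixed, only lowers $G$. Put $v=y/q$ and
$Q=q^2\le1$. We have $1/Q\ge2-Q$ and
\[
(1/\kappa-1)M(q)/q^5\ge0.147(1+0.147Q^2)(1+Q/3+Q^2/15)\ge0.133+0.09Q .
\]
Dropping nonnegative terms of the series, we obtain
\begin{align*}
\frac G{q^5}\ge{}&-0.147v+\frac{(1-\lambda)(2-Q)-0.147Q}3\,v^3
+\frac{1-\lambda^2/2-0.147Q}{15}\,v^5+0.0065\,Qv^7\\
&+u\Big(0.133+0.09Q+\frac{(1-\lambda)(2-Q)}3+\frac{1-\lambda^2/2}{15}\Big).
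\end{align*}
This bound is affine in $Q$, so only $Q=0$ and $Q=1$ matter. There it is at
least the following.
\[
\begin{array}{cclc}
(\lambda,u)&Q&\text{lower bound}&\text{minimum at}\\ \hline
(1,0.72)&0&0.119-0.147v+0.033v^5&v\approx0.97\\
(1,0.72)&1&0.184-0.147v-0.049v^3+0.0235v^5+0.0065v^7&v\approx1.18\\
(5/6,0.35)&0&0.1-0.147v+0.111v^3&v\approx0.66\\
(5/6,0.35)&1&0.112-0.147v+0.0065v^3+0.0337v^5+0.0065v^7&v\approx0.89
\end{array}
\]
By Descartes' rule each polynomial has one positive critical point, and its
value there exceeds $0.004$.
\end{proof}

Call the set of configurations with $B\le A$ and $\tau=e^{B-A}$ \emph{the
face}.

\begin{lemma}\label{lem:toface}
If $W$ takes a negative value, then it attains its minimum at a point of the
face with $A\le2.18$, $B\ge-A$ and $B>-0.45$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:large}, symmetry and compactness, there is a minimizer that
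satisfies the three inequalities. (We include $b=1$, where $\tau=0$.) By
Lemma~\ref{lem:neg} it has $\tau>0$. Also $(a,b)\ne(0,0)$, since there $W\ge0$
follows from the Goemans--Williamson inequality
$1+\frac2\pi\arcsin\tau\ge\alpha_{GW}(1+\tau)$ \cite{GW}. Suppose that the
minimizer is not on the face. In particular $\tau<1$.

We claim that $y\ge0$. If not, then $b>0$ and $z<0$. By \eqref{eq:deriv},
making the first vertex plain and boosting the second strictly lowers $\Psi$.
This says that $W(b,a,\tau)<W(a,b,\tau)$, which is impossible.

Off the face we may decrease $b$ while keeping $a$ and $ab+s_1s_2\tau$ fixed.
By \eqref{eq:deriv}, the derivative of $W$ with respect to $b$ along this path
is $KF/s_2$, where
\[
F=s\kappa M(y)+\tau\sinh B-\sinh A,\qquad \kappa=s_2\,\frac{dt_2}{db}.
\]
So $F\le0$. If $b\le0$, then $t_2=B$, $\kappa=\cosh B$ and
$sM(y)\ge M(sy)\ge M(A)+\tau|B|$. As $M(A)>\sinh A$ and
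$|B|\cosh B\ge\sinh|B|$, this gives $F>0$. Hence $b>0$, and $\kappa$ is as in
Lemma~\ref{lem:plain}. If $B>A$ and $\tau=e^{A-B}$, then
$\tau\sinh B>\sinh A$, and again $F>0$.

The minimizer is therefore interior in $b$ and $\tau$. The two partial
derivatives vanish:
\begin{equation}\label{eq:crit}
K=\alpha s_1s_2,\qquad cN(y)=\alpha(a-\tau s_1\sinh B).
\end{equation}
In particular $W=\beta-bD-(\tau K-C)$. Viewing $K$ as a function of the
correlation $v$, we have
$(\ln K)'(v)\le\frac v{1-v^2}+\frac{t_1t_2}{(1+v)^2}$. Since
$K(\tau)-K(v)\le K(\tau)\ln(K(\tau)/K(v))$, it follows that
\begin{equation}\label{eq:deficit}
\tau K-C\le K\int_0^\tau v\,(\ln K)'(v)\,dv
\le K\Big(\artanh\tau-\tau+\frac{t_1t_2\tau^2}{2(1+\tau)}\Big).
\end{equation}
We get a contradiction in each of three cases.

\emph{Case 1: $t_2\le1$ and $\tau\ge1/3$.} Since $A\le t_1=sy+\tau t_2$,
Lemma~\ref{lem:sinh} gives $F>0$.

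\emph{Case 2: $t_2\le1$ and $\tau\le1/3$.} The bracket in \eqref{eq:deficit} is
at most $(A+0.332)/24\le0.0375(1+A^2/2)\le0.0375/s_1$. Also
$s_2=e^B(1-b)\le3.586(1-b)$. Hence $\tau K-C\le0.119(1-b)$, and $D\le\beta$
gives $W\ge0$.

\emph{Case 3: $t_2\ge1$.} We have $t_1-y\le\tau t_2$ and, by \eqref{eq:crit},
$c^2g(y)\le\alpha s_1\kappa$. The second equation in \eqref{eq:crit} now gives
\[
\alpha\tau s_1\sinh B=D+c\big(N(t_1)-N(y)\big)\le D+\alpha\tau s_1\kappa t_2 .
\]
By Lemma~\ref{lem:plain}, $\kappa$ decreases and $\sinh B/t_2$ increases with
$t_2$. Their values at $t_2=1$ show that
$\sinh B-\kappa t_2\ge0.4837\sinh B\ge0.7995\,t_2$. As $b\ge0.8556$, we
conclude that
\[
\tau K\le\frac{D(1-b^2)}{0.4837\,b}\le4.49D(1-b),\qquad
\tau\le\tau t_2\le\sigma:=1.426D\cosh A .
\]
Substituting into \eqref{eq:deficit},
\[
W\ge\beta-D\big(b+4.49\varphi(1-b)\big),\qquad
\varphi=\frac{\artanh\sigma}\sigma-1+\frac{t_1\sigma}{2(1+\sigma/1.276)} .
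\]
Lemma~\ref{lem:boost} gives the following upper bounds, and in each row
$W\ge0$.
\[
\begin{array}{ccccc}
A&D&\sigma&\varphi&D(b+4.49\varphi(1-b))\\ \hline
{[0,1.25]}&\beta&0.33&0.21&\beta\\
{[1.25,1.65]}&0.1112&0.43&0.34&0.120\\
{[1.65,2.18]}&0.094&0.61&0.62&0.119
\end{array}\qedhere
\]
\end{proof}

\section{Proof of the Approximation Ratio}\label{sec:face}

It remains to study the face, where
\[
W=\beta+\Psi-\alpha(1-a+b),\qquad\tau=e^{-\Delta},\qquad\Delta=A-B .
\]
In this section $A\le2.18$ and $B>-0.45$. We write $\zeta=z/s$ and
$k=dt_2/dB$, so $k=1$ for $B\le0$.

\subsection{Minimizing Along a Line}

Fix $A$. Along the face, $W$ is a continuously differentiable function of $b$.
From \eqref{eq:deriv} and the identity $\tau y=z+st_2$ we compute
\begin{align}
W_b&=\big(ckg_2N(y)+\tau K\big)\cosh^2B-\alpha,\label{eq:Wb}\\
\frac{s_2^4}{\tau K}\,W_{bb}&=\frac1{s^2}-(\zeta-k)^2+2b-t_2\zeta
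+\mathbf 1_{b<0}\,(2b-B)\frac{sM(y)}\tau .\label{eq:Wbb}
\end{align}

\begin{lemma}\label{lem:shape}
On the face:
\begin{enumerate}
\item $W_b<0$ if $B\le0$ and $\Delta\ge0.6$;
\item $W_{bb}\ge0$ if $-0.4\le B<0$ and $\Delta\le0.6$;
\item $W_{bb}\ge0$ if $B>0$, $\zeta\le3/2$ and $z\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=\tau/s$. We have $y\le1.0165\Delta/s$ and
$2\tau^2+1.0165\,\tau\Delta\le2e^{-1.2}+1.0165/e<1$. Hence $u^2+uy\le1$.
Birnbaum's inequality \cite{Bir} states that
$\int_y^\infty g\ge\frac12(\sqrt{y^2+4}-y)\,g(y)$ for $y\ge0$, and so
$\int_y^\infty g\ge ug(y)$. Therefore
\[
W_b+\alpha=c^2g(B)\cosh^2B\,\Big(\int_0^yg+ug(y)\Big)
\le c\,g(0.45)\cosh^20.45<0.8772 .
\]

(2) Here $t_1=A$ and $t_2=B$. So $\zeta$ lies between $\tau\Delta/s^2\ge0.47$
and $\Delta/s^2\le0.86$. Also $y\le\Delta/s\le0.72$, which gives
$sM(y)/\tau\le1.31$. As $1/s^2\ge1.431$ and $2b-B\ge-|B|$, the right side of
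\eqref{eq:Wbb} is at least $1.15-2.84|B|>0$.

(3) We use Lemma~\ref{lem:plain}. If $\zeta\ge0$, then $|\zeta-k|\le1/s$ and
$t_2\zeta\le2b$. If $\zeta\le0$, then $\zeta\ge-t_2$ because $t_1\ge t_2$. The
right side of \eqref{eq:Wbb} equals
$(s^{-2}-k^2)-\zeta(\zeta+t_2)+2(b+k\zeta)$, and all three terms are
nonnegative.
\end{proof}

Table~\ref{tab} lists $21$ values of $A$. For each of them it records the
following, with $t_1=A+\eta(A)$.
\begin{itemize}
\item A point $\Delta_0$, and a lower bound $w$ on $W$ at that point. In every
row, \eqref{eq:Wb} is less than $0.002$ in absolute value at $\Delta_0$, and has
opposite signs at $\Delta_0\pm0.003$.
\item An upper bound $\zeta^*$ on $\zeta$ at the point where $\theta=A/3$.
\item A lower bound on
$L=2\beta-(h(a)-ca)-c^2g_1\frac A3\exp\big(-\frac98\sin^2\frac A3\big)$.
\end{itemize}
The last column is explained in Section~\ref{sec:between}.

\begin{table}[t]
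\[
\begin{array}{l|cr|cl|r}
\ \ A&\Delta_0&10^5w&\zeta^*&\ \ L&10^5\,\mathrm{err}\\ \hline
0&0.332&47&-&\ \ -&42\\
0.065&0.327&48&0.6&0.23&42\\
0.13&0.324&49&0.7&0.21&42\\
0.195&0.323&49&0.7&0.20&42\\
0.26&0.325&48&0.8&0.18&42\\
0.325&0.331&47&0.8&0.17&42\\
0.39&0.339&50&0.9&0.16&42\\
0.455&0.349&56&0.9&0.14&42\\
0.52&0.360&66&1.0&0.13&42\\
0.585&0.374&79&1.0&0.12&42\\
0.65&0.389&97&1.1&0.11&56\\
0.72&0.408&69&1.2&0.09&56\\
0.79&0.428&64&1.3&0.08&41\\
0.85&0.446&79&1.3&0.06&72\\
0.93&0.469&171&1.3&0.05&150\\
1.03&0.503&314&1.3&0.04&294\\
1.17&0.550&572&1.3&0.03&542\\
1.36&0.615&1020&1.3&0.022&938\\
1.61&0.695&1740&1.3&0.017&1262\\
1.9&0.771&2580&1.2&0.019&1176\\
2.18&0.817&3240&1.1&0.025&-
\end{array}
\]
\caption{The $21$ lines. The last column refers to the interval between a row
and the next one.}\label{tab}
\end{table}

To evaluate $\Psi$, scale both thresholds by $\lambda\in[0,1]$, differentiate
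in $\lambda$ using \eqref{eq:deriv}, and integrate. This gives the classical
expansion (cf.\ \cite{Nic})
\[
\Psi=1-\frac{2\theta+T(t_1,z)-T(t_2,y)}\pi,\qquad
T(t,z)=tz\sum_{m\ge0}\frac{(-1)^m}{2^m(m+1)!}\int_0^1(t^2+z^2v^2)^m\,dv .
\]
For example, at $A=0.85$ and $\Delta=0.446$ we have $t_1=0.864$,
$t_2\approx0.393273$, $\theta\approx0.876059$, $z\approx0.208073$ and
$y\approx0.796948$. The two values of $T$ are about $0.149531$ and $0.286789$,
so $\Psi\approx0.485974$ and $W\approx0.000797$.

\begin{lemma}\label{lem:line}
For each $A$ in Table~\ref{tab} and all $B\in[-0.4,A]$, we have
$W\ge\min(w-10^{-5},\,0.017)$ on the face.
\end{lemma}

\begin{proof}
First consider $0\le B<A$. Here $dz/dB=(\zeta+t_2-k)/s$, and $s$ decreases with
$B$. So once $\zeta$ exceeds $1$, both $z$ and $\zeta$ increase from there on.
For $\theta\le A/3$ we have $s<2/3$, and at $\theta=A/3$ the table gives
$\zeta<3/2$. It follows that the points with $\zeta\le3/2$ form an interval,
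that this interval contains all points with $\theta\ge A/3$, and that $z\le1$
throughout it.

At a point beyond this interval, $\theta<A/3$ and $z>3s/2$. With the thresholds
held fixed, $z$ grows as $\theta$ shrinks. Integrating $K$ from $\tau$ to $1$
therefore gives $\Psi\ge1-(h(a)-cb)-c^2g_1\theta g(z)$. Hence
\[
W\ge2\beta-(h(a)-ca)-c^2g_1\,\theta e^{-9s^2/8}\ge L\ge0.017 .
\]
The endpoint $B=A$ follows by continuity.

The remaining points are covered by Lemma~\ref{lem:shape}. Those of part (1)
have the smallest values of $b$, and $W$ decreases across them. Those of parts
(2) and (3) form an interval on which $W$ is convex in $b$. This interval
contains the points $\Delta_0\pm0.003$, so the minimum lies between these two.
As $|db/d\Delta|\le1$, the tangent at $\Delta_0$ shows that the minimum is at
least $w-0.002\cdot0.003$.
\end{proof}

\subsection{Between the Lines}\label{sec:between}

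Now fix $\tau$, and let $A$ and $B$ move together. Primes denote derivatives
in this direction. Between consecutive rows of the table $t_1'$ is constant,
and $W$ is continuously differentiable and piecewise smooth.

\begin{lemma}\label{lem:second}
On the face, for $B\ge-0.4$, we have $W''\le\gamma$, where $\gamma=0.78$ for
$A\le0.65$, $\gamma=0.9$ for $0.65\le A\le1$, and $\gamma=1.2$ for $A\ge1$.
\end{lemma}

\begin{proof}
Let $f(x)=x-x^3$, and let $f^*$ be the maximum of $f$ on $[0,a]$. Since
$a''=-2f(a)$ and $b''=-2f(b)$, formula \eqref{eq:deriv} gives
\[
W''=K\big(2t_1'k-\tau t_1'^2-\tau k^2\big)
+\Big[cN(z)\,t_1g_1t_1'^2+N(y)r_2''+2\alpha f(b)\Big]-2\alpha f(a).
\]
The first term is at most $2(1-\tau)t_1'K=\frac4\pi t_1'\xi g_1g(z)$, where
$\xi=(1-\tau)/s=\sqrt{\tanh(\Delta/2)}\le1$. Since $t_1-t_2\ge\Delta$,
\[
t_1^2+z^2\ge\frac{(t_1-t_2)^2}{2(1-\tau)}\ge\frac\Delta2\ge\xi^2 .
\]
So the first term is at most $\frac4\pi t_1'\min(e^{-1/2},g_1)$.

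We claim that the bracket is at most $2\alpha f^*$. Note that $u\le2f(\tanh u)$
for $u\in[0,0.65]$, and that $1.07^2e^{-1/2}<2f(\tanh0.65)$. Hence
$t_1g_1t_1'^2\le2f^*$. If $b\ge0$, then $r_2''=-2cf(b)$ and $z\le y$, so the
bracket is at most $2cN(y)(f^*-f(b))+2\alpha f(b)\le2\alpha f^*$. If $b\le0$,
then $r_2''=c|B|g_2\le2\alpha f(|b|)$, and the claim follows as well. Thus
\[
W''\le\tfrac4\pi\,t_1'\min(e^{-1/2},g_1)+2\alpha\big(f^*-f(a)\big).
\]
For $A\le0.65$ we have $f^*=f(a)$, and the bound is less than $0.78$. In
general $f^*<0.385$. On the intervals with endpoints
$0.65,\ 0.85,\ 1,\ 1.25,\ 2.18$, the bound is at most
$0.87,\ 0.89,\ 1.04,\ 1.18$ respectively.
\end{proof}

On an interval of length $\ell$, a function with $W''\le\gamma$ is at least the
smaller of its endpoint values minus $\gamma\ell^2/8$. The last column of
Table~\ref{tab} is an upper bound on this error.

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
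Suppose that $W$ takes a negative value, and take the minimizer given by
Lemma~\ref{lem:toface}. By Lemma~\ref{lem:shape}(1), either $B\ge0$ or
$\Delta<0.6$. In the latter case $B\ge-A$ implies $B>-0.3$.

Keep $\tau$ fixed and move $A$ to each of the two neighboring values in
Table~\ref{tab}. The steps of the table are at most $0.29$, and equal $0.065$
for $A\le0.65$, so $B$ stays above $-0.4$. At both ends Lemma~\ref{lem:line}
gives a lower bound on $W$ that exceeds the error for that interval. By
Lemma~\ref{lem:second}, $W>0$ at the minimizer, a contradiction.
\end{proof}

\section{Conclusion}

The ratio $0.8776$ follows from a rounding with two possible biases per vertex
and an analysis short enough to print in full. The exact threshold of \mb{}
remains open. It would also be interesting to replace Table~\ref{tab} by a
single inequality. The difficulty is visible in the table itself: for
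$A\le0.85$ the minimum slack stays below $10^{-3}$.

\appendix
\section{Proofs of the Elementary Lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
By negating a variable we may assume $\tau\ge0$. Write
$X_i=\sqrt\tau Z+\sqrt{1-\tau}Z_i$ with independent Gaussians. Then $C$ is the
covariance of the two conditional means given $Z$, so Cauchy--Schwarz reduces
the claim to $t_1=t_2=t$. In that case \eqref{eq:deriv} gives
\[
C=\frac2\pi\int_0^{\arcsin\tau}e^{-t^2/(1+\sin\omega)}\,d\omega .
\]
The integrand is nondecreasing, and $C=1-N(t)^2$ at $\tau=1$. This proves the
first claim. The second follows by dividing by $\tau$ and letting $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plain}]
We have $b=\int_0^tg=g(t)M(t)$, so $\sinh B=M(t)/\kappa$. Moreover $t$ is
convex in $b$, with $t=1.2755\ldots$ at $b=1$. This gives (1).

Let $V=1-\kappa^2=1-e^{t^2}+M^2$. From $M'=1+tM$ we get $V'=2tV+2(M-t)$. So the
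Taylor series of $V$ starts with $t^4/6$ and has nonnegative coefficients.
Since $1-\kappa=V/(1+\kappa)$, we get (2). For (3), note that
$k=\kappa\sqrt{1-b^2}$ and $kt\le kM(t)=\kappa^2b$.

For (4), put $v=e^{-B}$. If $b\le1/2$, then $v\in[1/\sqrt3,1]$. On this
interval $\frac2\pi\arcsin v$ is convex and $1-b=2v^2/(1+v^2)$ is concave. The
first is at most the second at both endpoints, hence throughout.

If $b\ge1/2$, put $x=\sqrt{1-b}$. Since $dg/db=-t$, we have
$g(t)\le0.4434+1.276x^2$. Also
$\arcsin v=\arctan(x/\sqrt{2b})\le x(1+0.8285x^2)/\sqrt2$. So the left side of
(4) is at most $0.2x+0.74x^3+0.48x^5$. It remains to see that
\[
0.012-0.2x+0.988x^2-0.74x^3-0.48x^5>0\qquad(0\le x\le1/\sqrt2).
\]
This polynomial is first convex and then concave. Its only local minimum is
near $x=0.117$ and exceeds $0.0009$, and its value at $1/\sqrt2$ exceeds
$0.017$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
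For $A>2.18$ we have $h(a)=a$, and the claims follow directly, using
Lemma~\ref{lem:cov} for the bound on $g(t)$. So let $A\le2.18$ and
$t=A+\eta(A)$. We use
$A^2/2-A^4/12\le\ln\cosh A\le A^2/2$. The upper bound gives
$g(t)\le g(A)\le1/\cosh A$. The lower bound gives (2), because
$\eta\le0.0165A$ and $\eta\le A^3/37$.

We have $h'(a)=cp$, where $p=t'g(t)\cosh^2A$ and $t'=dt/dA$. Away from the two
breakpoints, $d\ln p/dA=2\tanh A-tt'$. So $p$ increases on $[0,0.85)$, with an
upward jump at $0.65$. On $(0.85,2.18]$ it increases until $A\approx1.9$ and
then decreases. Its values at $0$, just after $0.85$, at $1.25$ and at $2.18$
are
\[
1,\qquad1.31\ldots,\qquad1.60\ldots,\qquad1.80\ldots .
\]
Thus $p>1$ for $A>0$, which gives $h>ca$. Next, $p-1/c$ changes sign once, so
$a-h$ first increases and then decreases. It is $0$ at $A=0$ and about $0.003$
at $A=2.18$, which proves (1). On $[1.25,2.18]$ we have
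$dD/da=\alpha-c^2p<0$, so (4) follows from the values $D=0.11112\ldots$ at
$A=1.25$ and $D=0.0939\ldots$ at $A=1.65$.

For (3), consider $\beta-0.012(1-a)-D$ as a function of $a$. Its derivative is
$c^2p-0.86561$. So it is convex for $A\in[0,0.85]$, convex for
$A\in[0.85,1.25]$, and increasing afterwards. At $A=0.771$ its value exceeds
$1.3\cdot10^{-4}$, and at $A=0.91$ its value exceeds $4\cdot10^{-4}$. At these
points the derivative is less than $10^{-4}$ and $2\cdot10^{-4}$ in absolute
value, respectively. The two tangent lines show that the function is positive.
\end{proof}

\end{document}
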